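\documentclass[reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exact multiplicity in a free boundary model for MEMS]
{Exact multiplicity of steady states in a free boundary model for electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The even steady states of a free boundary model for an electrostatically actuated membrane are classified. For every aspect ratio in $(0,1]$ there are exactly two of them below a critical voltage, one at this voltage, and none above. For an arbitrary aspect ratio they are shown to form a single analytic curve which joins the flat membrane to a V-shaped touchdown profile and along which the Morse index is at most one.
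\end{abstract}

\keywords{MEMS, free boundary problem, exact multiplicity, pull-in voltage}
\subjclass[2020]{35R35, 35B32, 35J57, 74F15}

\maketitle

\section{Introduction}

In the simplest electrostatic microelectromechanical system (MEMS), an elastic membrane is stretched above a rigid conducting plate and is drawn toward it by an applied voltage. The attraction grows as the gap narrows, and beyond the so-called pull-in voltage the tension of the membrane can no longer balance it. This is usually explained by a fold: a stable and an unstable equilibrium approach each other, merge, and disappear. Our purpose is to prove that this picture is the complete one for symmetric equilibria when the electric field in the gap is not replaced by its narrow-gap approximation.

We use the model of Lauren\c{c}ot and Walker \cite{LW13}; its physical background is described in \cite{LW17,PB}. In dimensionless variables the plate lies at $z=-1$, the membrane is the graph of a function $u:[-1,1]\to(-1,\infty)$, and the gap is
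$$
\Omega(u):=\{(x,z)\,:\,-1<x<1\,,\ -1<z<u(x)\}\ .
$$
At equilibrium, the deflection $u$ and the electrostatic potential $\psi$ solve
\begin{align}
\e^2\partial_x^2\psi+\partial_z^2\psi&=0\ , &&(x,z)\in\Omega(u)\ ,\label{1}\\
\psi(x,z)&=\frac{1+z}{1+u(x)}\ , &&(x,z)\in\partial\Omega(u)\ ,\label{2}\\
\partial_x^2u&=\lambda\, g(u)\ , &&x\in(-1,1)\ ,\label{3}\\
u&=0\ , &&x=\pm1\ ,\label{4}
\end{align}
where
$$
g(u)(x):=\e^2|\partial_x\psi(x,u(x))|^2+|\partial_z\psi(x,u(x))|^2\ .
$$
Here $\e>0$ is the aspect ratio of the device and $\lambda>0$ is proportional to the square of the voltage.

For $\e=0$ one has $g(u)=(1+u)^{-2}$ and \eqref{3} can be integrated. There are then exactly two, one, or no solutions according as $\lambda$ is below, at, or above a threshold, see \cite{PB}. Much less is known for $\e>0$, when $g$ is nonlocal. The main theorem of \cite{LW13} provides one even solution for $\e\in(0,1)$ and small $\lambda$, and the published version of that paper also excludes solutions for large $\lambda$. Escher, Lauren\c{c}ot, and Walker \cite{ELW14} proved that the small solutions lie on an analytic branch and are locally unique and asymptotically stable. They also raised the possibility that there are exactly two steady states below a threshold, as for $\e=0$. When a bending term is added to \eqref{3}, two solutions were found in \cite{LW16} along a sequence of voltages tending to zero. For \eqref{1}-\eqref{4} itself, Flores and Smyth \cite{FS} computed a bifurcation curve with a single turning point. We are not aware of a proof of this behavior for any $\e>0$, and refer to \cite{LW17} for a survey.

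\medskip

As in the existence theorem of \cite{LW13}, we deal with even deflections. We set
\begin{align*}
X&:=\{u\in C^2([-1,1])\,:\,u\text{ is even and }u(\pm1)=0\}\ ,\\
\cS_\e&:=\{(\lambda,u)\in(0,\infty)\times X\,:\,u>-1\text{ and \eqref{1}-\eqref{4} hold with }\psi\in W_2^2(\Omega(u))\}\ .
\end{align*}
Every even solution in $W_\infty^2(-1,1)$ belongs to $X$, see Lemma~\ref{L1}. A solution is called \emph{degenerate} if $-\partial_x^2+\lambda Dg(u)$ has a nontrivial kernel in $X$. It is \emph{stable} if the quadratic form of this operator is coercive for the $W_2^1$-norm, and its \emph{Morse index} is the index of that form. Our main result determines $\cS_\e$ for all voltages and for the whole range of aspect ratios considered in \cite{LW13}:

\begin{thm}\label{A}
Let $\e\in(0,1]$. There is $\lambda_*=\lambda_*(\e)>0$ such that \eqref{1}-\eqref{4} has exactly two even solutions for $\lambda\in(0,\lambda_*)$, exactly one for $\lambda=\lambda_*$, and none for $\lambda>\lambda_*$.

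More precisely, $\cS_\e$ is a connected analytic curve on which $\lambda$ has only one critical point, and this point is a nondegenerate maximum. For $\lambda<\lambda_*$, one solution $u_\lambda$ is stable, while the other one $\hat u_\lambda$ is nondegenerate with Morse index one. As $\lambda\to0$,
$$
u_\lambda\longrightarrow0\quad\text{in }C^2([-1,1])\ ,\qquad \hat u_\lambda(x)\longrightarrow|x|-1\quad\text{uniformly in }[-1,1]\ .
$$
\end{thm}

Theorem~\ref{A} is proved in Section~\ref{Sec3}. The scheme is a familiar one for semilinear equations \cite{CR,KLO}: one shows that the kernel at a degenerate solution is spanned by a function of one sign, and that the curve of solutions always turns in the same direction. Since neither Sturm's theory nor convexity of $g$ is at our disposal, both steps require other arguments. For the first one we establish in Section~\ref{Sec2} several monotonicity properties of the electric field and deduce that the Morse index never exceeds one. For the second one we differentiate the problem twice along a holomorphic vector field which is tangent to the lateral boundary. The resulting expression has a sign when $\e\,\partial_xu(1)\le5/6$, see Proposition~\ref{P2}, and Lemma~\ref{L6} shows that all degenerate solutions satisfy this bound if $\e\le1$. The complex force integral and the conformal parametrization of the free boundary which underlie these computations are classical in the theory of free streamlines, see \cite{BZ}.

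\medskip

The restriction on $\e$ enters only through Lemma~\ref{L6}. A deformation argument, given in Section~\ref{Sec4}, therefore carries the global structure over to all aspect ratios:

\begin{thm}\label{B}
For every $\e>0$ the set $\cS_\e$ is an analytic curve diffeomorphic to $\R$. At both of its ends $\lambda$ tends to zero, while $u$ tends to zero in $C^2([-1,1])$ at one end and uniformly to $|x|-1$ at the other. All points of $\cS_\e$ have Morse index at most one and only finitely many are degenerate. Moreover, there are exactly two even solutions for each sufficiently small $\lambda>0$.
\end{thm}

Two questions are left open. We do not prove that the turning point is unique when $\e>1$. Nor do we prove that all solutions are even, although no other solutions bifurcate from $\cS_\e$, see the remark following Corollary~\ref{C1}.

\section{Shape and stability of even solutions}\label{Sec2}

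In this section $\e>0$ is arbitrary. We put
$$
L:=1/\e\ ,\qquad \mu:=\lambda\e^2\ ,\qquad h(x):=1+u(\e x)\ ,
$$
and write $\psi(x,y)$ for $\psi(\e x,y-1)$. Then $\psi$ is harmonic in $\Omega:=\{|x|<L\,,\ 0<y<h(x)\}$, it equals $1$ on the graph of $h$ and $y$ on the rest of $\partial\Omega$, and \eqref{3}-\eqref{4} become
$$
h''(x)=\mu\,|\nabla\psi(x,h(x))|^2\ ,\qquad h(\pm L)=1\ .
$$
We identify $(\lambda,u)$ with $(\mu,h)$. The functional setting is a variant of those in \cite{ELW14,LW13}.

\begin{lem}\label{L1}
Let $\alpha\in(0,1)$ and let $u\in W_\infty^2(-1,1)$ be convex with $u>-1$ and $u(\pm1)=0$. Then $\psi\in C^{1+\alpha}(\bar\Omega)$ and $g(u)\in C^\alpha([-1,1])$. If $u\in X$, then $g$ is analytic from a neighborhood of $(\e,u)$ in $\R\times X$ to $C^\alpha([-1,1])$.
\end{lem}

\begin{proof}
The domain $\Omega$ is a curvilinear polygon of class $C^{1,1}$ with angles in $(0,\pi/2]$. On such a domain the Dirichlet Laplacian is an isomorphism from $\{\phi\in W_p^2:\phi|_{\partial\Omega}=0\}$ onto $L_p$ for all $p\in[2,\infty)$, see \cite[Thms.~5.2.2 and~5.2.7]{Gr}. The substitution $y=\eta h(x)$ turns it into an invertible operator on a rectangle, whose coefficients depend analytically on $(\e,u)\in\R\times X$ in the uniform norm. The transformed potential is thus analytic with values in $W_p^2$, which embeds in $C^{1+\alpha}$ for large $p$.
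\end{proof}

In particular, $-\partial_x^2+\lambda Dg(u)$ is Fredholm of index zero from $X$ to the even continuous functions. By the implicit function theorem, there is for each small $\lambda>0$ exactly one solution close to $0$ in $X$.

Let now $(\mu,h)\in\cS_\e$. We work in $D:=\Omega\cap\{x>0\}$, which is bounded by the \emph{axis} $x=0$, the \emph{bottom} $y=0$, the \emph{wall} $x=L$, and the membrane $\Gamma$, oriented from left to right. We set
\begin{gather*}
P:=h'\ ,\qquad T:=1+P^2\ ,\qquad \Theta:=\arctan P\ ,\qquad B:=P(L)\ ,\qquad\theta_1:=\Theta(L)\ ,\\
a:=\psi_y\ ,\qquad b:=-\psi_x\ ,\qquad a_0(x):=a(x,0)\ ,\qquad\beta(y):=b(L,y)\ .
\end{gather*}
The function $f:=a-ib$ is holomorphic in $\zeta:=x+iy$, that is, $a_x=-b_y$ and $a_y=b_x$. We introduce
$$
w(\zeta):=\int_0^\zeta f\ ,\qquad G(\zeta):=\int_{ih(0)}^\zeta f^2\ ,\qquad N:=\re G\ ,
$$
so that $\im w=\psi$ and $\nabla N=(a^2-b^2,2ab)$. Both $w$ and $G$ are imaginary on the axis. Since $\psi=1$ on $\Gamma$, we have
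\begin{equation}\label{top}
f=a(1-iP)\ ,\qquad \rd w=aT\,\rd x\ ,\qquad \rd G=(1-iP)\,a^2T\,\rd x\qquad\text{on }\Gamma\ .
\end{equation}
The membrane equation reads $P'=\mu a^2T$, or $\Theta'=\mu a^2$, and integrates to
\begin{equation}\label{G}
\mu\, G=P-\frac i2P^2\qquad\text{on }\Gamma\ .
\end{equation}

A bootstrap argument, combined with odd reflection of $\psi-y$ across the bottom and the wall, shows that $h$ is smooth on $[0,L)$ and that $\psi$ is smooth on $\bar D\setminus\{\zeta_1\}$, where $\zeta_1:=L+i$. Let $r:=|\zeta-\zeta_1|$. We subtract from $\psi$ its first order Taylor polynomial at $\zeta_1$ and apply Schauder estimates on the sets $\{r_0<r<2r_0\}$, rescaled to unit size. By Lemma~\ref{L1} this gives
\begin{equation}\label{corner}
f'=O(r^{-1/2})\quad\text{in }D\ ,\qquad h'''=O(r^{-1/2})\quad\text{on }\Gamma\ ,
\end{equation}
and each further derivative costs a factor $1/r$. Note that $\zeta_1$ may be ignored in the maximum principle for subharmonic functions which are $o(1/r)$, since the harmonic function $\re\big(e^{i\pi/4}/(\zeta_1-\zeta)\big)$ is at least $1/(\sqrt2r)$ in $D$.

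\begin{lem}\label{L2}
The following properties hold.
\begin{itemize}
\item[(i)] $a\ge1$ and $b\ge0$ in $D$, $a_0>1$ on $[0,L)$, and $\beta$ is nondecreasing from $0$ to $B$.
\item[(ii)] $a$ is nonincreasing along $\Gamma$. Equivalently, $\Theta$ is concave on $[0,L]$.
\item[(iii)] $b(x,y)\le P(x)\,a(x,y)$ in $D$.
\item[(iv)] $b(x,y)/x$ is nonincreasing with respect to $x$ in $D$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\ell$ be the tangent to $h$ at some $x_0$. Since $\ell\le h\le1$, the function $y+1-\ell(x)$ lies above $\psi$ on $\partial\Omega$ and thus in $\Omega$. The two agree at $(x_0,h(x_0))$, whence $a\ge1$ on $\Gamma$. Next, $a=1$ on the wall, $a$ has zero normal derivative on the axis and the bottom, and $a\not\equiv1$ because $h\not\equiv1$. The maximum principle gives the claims on $a$, and then $\beta'=-a_x(L,\cdot)\ge0$. Hence $b\ge0$ on $\partial D$ and in $D$.

(ii) Let $\theta:=\arctan(b/a)$, $Z:=1-2i\mu G$, and $R:=Z/f^2$. By \eqref{top} and \eqref{G}, $Z=(1-iP)^2$ and $R=a^{-2}$ on $\Gamma$. Also, $R$ is real on the axis. On the bottom and the wall we have $\im Z=-2\mu N\le0$ by (i), so that $\im R\le0$ on the bottom. On the wall $0\le\theta\le\theta_1<\pi/2$ and
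$$
\partial_y\im\big(e^{2i\theta_1}Z\big)=2\mu|f|^2\sin\big(2(\theta_1-\theta)\big)\ge0\ .
$$
As $\im(e^{2i\theta_1}Z)$ vanishes at $\zeta_1$, it is nonpositive on the wall. There, $e^{2i\theta}$ is a linear combination of $1$ and $e^{2i\theta_1}$ with nonnegative coefficients, and therefore $\im R=|f|^{-2}\im(e^{2i\theta}Z)\le0$. Consequently $\im R\le0$ in $D$, and the outer normal derivative of $\im R$ on $\Gamma$ is nonnegative. This derivative is the tangential derivative of $\re R=a^{-2}$.

(iii) Denote by $a'$ and $b'$ the derivatives of $a(x,h(x))$ and $b(x,h(x))$. On $\Gamma$ we have $a'=-b_y+Pa_y=-aT\theta_y$. The harmonic function $\theta_y$ is thus nonnegative on $\Gamma$ by (ii). It is nonnegative on the bottom and the wall by (i), and zero on the axis. In view of \eqref{corner} it is nonnegative in $D$, whence $\theta(x,y)\le\Theta(x)$.

(iv) The function $\Lambda:=b/x-b_x$ vanishes on the axis and the bottom and equals $\beta/L\ge0$ on the wall. On $\Gamma$,
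$$
Tb_x=b'+Pa'=aP'+2Pa'\le aP'\ ,
$$
so that $xb_x\le ax\Theta'\le a\Theta\le b$ by (ii). Since $\Delta\Lambda=2\Lambda/x^2$, the negative part of $\Lambda$ is subharmonic, and it vanishes by \eqref{corner} and the maximum principle.
\end{proof}

We next record some identities of Rellich type for the quantities
$$
A_j:=\int_0^L(a_0-1)^j\,\rd x\ ,\quad S:=\int_0^1(1-y)\beta\,\rd y\ ,\quad E:=\int_D|f|^2\ ,\quad E_b:=\int_Db^2\ .
$$

\begin{lem}\label{L3}
There holds
\begin{align}
L\,|\log h(0)|\le E&=L+A_1+S\ ,\label{I1}\\
\frac B\mu&=L+2A_1+A_2+2\int_0^1\beta\,\rd y\ ,\label{I2}\\
\frac1\mu\int_0^LP^2\,\rd x&=A_2+A_1+S+2E_b\ ,\label{I3}\\
BL(L+2A_1+A_2)+2L\int_0^1\beta(B-\beta)\,\rd y&=A_2+3A_1+3S-2E_b\ .\label{I4}
\end{align}
Moreover, $\mu$ and $B$ are bounded on $\cS_\e$, locally uniformly with respect to $\e>0$.
\end{lem}

\begin{proof}
Testing $\Delta\psi=0$ with $1-\psi$ gives the equality in \eqref{I1}. As in \cite{LW16}, the Cauchy-Schwarz inequality on vertical segments yields $E\ge\int_0^L\rd x/h$, and this is at least $L|\log h(0)|$ by the convexity of $h$. By \eqref{G}, the identity \eqref{I2} is the value of $N(\zeta_1)$ computed along the bottom and the wall. Next, we integrate $N_x=\partial_y\im G=a^2-b^2$ over $D$ in two ways, noting that $\im G$ is constant on the bottom:
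\begin{align*}
E-2E_b&=\int_0^La_0^2\,\rd x+2S-\frac1\mu\int_0^LP^2\,\rd x\ ,\\
E-2E_b&=L\left(\frac{B^2}{2\mu}+1-\int_0^1\beta^2\,\rd y\right)-\frac1{2\mu}\int_0^LP^2\,\rd x\ .
\end{align*}
Together with \eqref{I1} and \eqref{I2}, these give \eqref{I3} and \eqref{I4}. Finally, Lemma~\ref{L2} implies $\mu L\le\theta_1<\pi/2$ and
$$
1>\int_0^LP\,\rd x\ge\int_0^L\tan\frac{\theta_1x}{L}\,\rd x=\frac{L\,|\log\cos\theta_1|}{\theta_1}\ ,
$$
which keeps $\theta_1$ away from $\pi/2$.
\end{proof}

It turns out that touchdown is the only obstruction to compactness.

\begin{lem}\label{L4}
Let $(\lambda_j,u_j)\in\cS_{\e_j}$ with $\e_j\to\e>0$.
\begin{itemize}
\item[(i)] If $u_j(0)\to-1$, then $\lambda_j\to0$ and $u_j(x)\to|x|-1$ uniformly.
\item[(ii)] If $\inf_ju_j(0)>-1$, then a subsequence converges in $\R\times X$ to a point of $\cS_\e\cup\{(0,0)\}$.
\end{itemize}
\end{lem}

\begin{proof}
We omit the index $j$. We shall use that a bounded harmonic function which is constant on a $C^{1+\alpha}$ boundary portion satisfies a local $C^{1+\alpha}$-estimate up to that portion \cite[Cor.~8.36]{GT}.

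(i) Since $S\le B/2$ is bounded, \eqref{I1} gives $A_1\to\infty$, and \eqref{I2} gives $\mu\to0$. As $B\ge(1-h(0))/L$ stays away from zero, the concavity of $\Theta$ implies $h(x)\ge x^2/C$ and $h''(x)\le C/x$. Hence $a(x,h(x))$ is bounded locally in $(0,L)$, and $h''\to0$ there. The functions $h$ being uniformly Lipschitz continuous, they converge to $x/L$.

(ii) Fix $\gamma\in(1/2,1)$ with $\gamma(\pi+2\sup_j\theta_1)<\pi$. At a point of the membrane with $|x|\le L/2$, take polar coordinates $(\rho,\vartheta)$ with $\vartheta$ measured from the downward vertical. Then $|\vartheta|\le\pi/2+\theta_1$ in $\Omega$, and comparison with $C\rho^\gamma\cos(\gamma\vartheta)$ in a disk of fixed radius gives $1-\psi\le C\rho^\gamma$. Interior estimates then yield $|f|^2\le C(h(x)-y)^{2\gamma-2}$ for $|x|\le L/4$. We join two points of the membrane whose abscissae differ by a small $d$ by two vertical segments of length $d$ and an arc of the graph of $h-d$. Integrating $f^2$ along this path, we infer from \eqref{G} that $P$ is bounded in $C^{2\gamma-1}([-L/4,L/4])$. Thus $a(0,h(0))$ is bounded, and so is $\|h''\|_\infty$ by Lemma~\ref{L2}~(ii).

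Along a subsequence, $\lambda_j$ converges and $u_j\to u$ in $C^1$, where $u\in W_\infty^2$ is convex and $u>-1$. The potentials converge to that of $u$, and the traces of $a$ on the membrane converge pointwise. These traces are monotone and their limit is continuous by Lemma~\ref{L1}, so the convergence is uniform. By \eqref{3}, $u_j\to u$ in $X$.
\end{proof}

We now turn to the linearized problem. Given $v\in X$ (in the rescaled variable), we perturb $h$ to $h-sv$ and denote by a dot the derivative with respect to $s$ at $s=0$, for fixed $\zeta$. The function $\varphi:=\dot\psi$ is harmonic and even, vanishes on the bottom and the wall, and equals $av$ on $\Gamma$. Its gradient is bounded by \eqref{corner} and the proof of Lemma~\ref{L1}. We put
$$
m:=\frac\varphi a\ ,\qquad n:=\frac12\dot N-b\varphi\ .
$$
Then $n=0$ on the axis, and $\rd\dot G=2f\,\rd\dot w$ gives
\begin{equation}\label{mn}
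n_x=a^2m_y\ ,\qquad n_y=-a^2m_x\ .
\end{equation}
Since $N(x,h(x))=\int_0^x|\nabla\psi(t,h(t))|^2\,\rd t$ for every even profile, and since the variation of the left-hand side is $\dot N-2abv=2n$, the linearized operator is
\begin{equation}\label{lin}
v\longmapsto-\frac{\rd}{\rd x}\Big(v'(x)+2\mu\, n(x,h(x))\Big)\ .
\end{equation}

Let $H:=\{v\in W_2^1(0,L):v(L)=0\}$ and $H_0:=\{v\in H:v(0)=0\}$. By an \emph{extension} of $\tilde v\in H$ we mean a function $\tilde m\in W_2^1(D)$ which equals $\tilde v$ on $\Gamma$ and zero on the bottom and the wall. If $\tilde n\in W_2^1(D)$ vanishes on the axis, Stokes' formula gives
\begin{equation}\label{St}
\int_D(\tilde m_y\tilde n_x-\tilde m_x\tilde n_y)=-\int_\Gamma\tilde n\,\tilde v'\,\rd x\ .
\end{equation}
It follows from \eqref{mn} and \eqref{St} that \eqref{lin} is symmetric, with quadratic form
$$
Q(v)=\int_0^L|v'|^2\,\rd x-2\mu\,\mathcal E(v)\ ,\qquad \mathcal E(v):=\min\int_Da^2|\nabla\tilde m|^2\ ,
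$$
the minimum being taken over all extensions of $v$ and attained at $m$. This formula defines $Q$ on $H$. The form $\mathcal E$ is compact on $H$ by the trace theorem and depends continuously on $h\in C^2$. Thus $Q$ is coercive on every closed subspace on which it is positive definite. At a nondegenerate solution \eqref{lin} is onto, so that $Q$ is nondegenerate on $H$.

\begin{prop}\label{P1}
\begin{itemize}
\item[(i)] $Q$ is positive definite on $H_0$. In particular, the Morse index is at most one.
\item[(ii)] If $Q\ge0$ on $H$, then every $\tilde n\in W_2^1(D)$ vanishing on the axis satisfies
\begin{equation}\label{dual}
2\mu\int_\Gamma\tilde n^2\,\rd x\le\int_Da^{-2}|\nabla\tilde n|^2\ .
\end{equation}
\item[(iii)] At a degenerate solution, $Q\ge0$ on $H$ and the kernel is spanned by a function $v$ with $v(0)=1$. It satisfies $n\ge0$ in $D$ and $v'=-2\mu n\le0$ on $\Gamma$.
\end{itemize}
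\end{prop}

\begin{proof}
(i) Let $v\in C_c^\infty(0,L)$ and $\sigma:=v/P$. The function $q:=b/a$ solves $\mathrm{div}(a^2\nabla q)=0$, and on $\Gamma$ it satisfies $q=P$ and
$$
a^2(q_y-Pq_x)=-aa'-bb'=-\frac{P''}{2\mu}\ .
$$
Using the extension $\sigma(x)q(x,y)$ of $v$ and integrating by parts, we find
$$
2\mu\,\mathcal E(v)\le2\mu\int_Db^2|\sigma'|^2-\int_0^L\sigma^2PP''\,\rd x\ ,\qquad \int_0^L|v'|^2\,\rd x=\int_0^L\big(P^2|\sigma'|^2-\sigma^2PP''\big)\,\rd x\ .
$$
By Lemma~\ref{L2}~(iii) and \eqref{G},
$$
2\mu\int_0^{h(x)}b^2\,\rd y\le\mu P\int_0^{h(x)}N_y\,\rd y=P^2-\mu P\,N(x,0)\le P^2-\mu xP\ .
$$
Hence $Q(v)\ge\mu\int_0^LxP\,|(v/P)'|^2\,\rd x$. This inequality extends to $H_0$ by density and Fatou's lemma, and its right-hand side vanishes only for $v=0$.

(ii) Let $\tilde v(x):=2\mu\int_x^L\tilde n(t,h(t))\,\rd t$ and let $J$ be the left-hand side of \eqref{dual}. From $Q(\tilde v)\ge0$ we get $\mathcal E(\tilde v)\le J$, while \eqref{St} and the Cauchy-Schwarz inequality give $J^2\le\mathcal E(\tilde v)\int_Da^{-2}|\nabla\tilde n|^2$.

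(iii) By (i), the kernel meets $H_0$ only in $0$. It is thus spanned by some $v$ with $v(0)=1$, and $Q\ge0$ on $H=\R v\oplus H_0$. By \eqref{lin}, $v'=-2\mu n$ on $\Gamma$. Together with \eqref{mn} and $Q(v)=0$, this shows that $n$ gives equality in \eqref{dual}. The same is then true of $|n|$, which therefore solves $\mathrm{div}(a^{-2}\nabla|n|)=0$ in $D$. By the strong maximum principle $n$ has one sign, and this sign is positive since $v(0)>v(L)$.
\end{proof}

\begin{cor}\label{C1}
At each point of $\cS_\e$, the derivative of $(\lambda,u)\mapsto\partial_x^2u-\lambda g(u)$ is onto. Thus $\cS_\e$ is a one-dimensional analytic submanifold of $\R\times X$, and the critical points of $\lambda$ on $\cS_\e$ are the degenerate solutions.
\end{cor}

\begin{proof}
At a degenerate solution the range of \eqref{lin} consists of the functions orthogonal to $v$. It does not contain $g(u)>0$, because $v\ge0$.
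\end{proof}

Let us remark that, for odd perturbations, the extensions in the definition of $\mathcal E$ must also vanish on the axis. The one used in the proof of Proposition~\ref{P1}~(i) does so. Hence the kernel does not grow when the symmetry constraint is dropped, and by the implicit function theorem all solutions near a point of $\cS_\e$ are even.

We close this section with a first consequence of \eqref{dual}.

\begin{lem}\label{L5}
If $Q\ge0$ on $H$, then
\begin{equation}\label{stab}
A_1+2A_2+S+(3-B^2)E_b\le L\ ,
\end{equation}
and $h(0)$ is bounded from below by a positive constant, locally uniformly with respect to $\e>0$.
\end{lem}

\begin{proof}
We take $\tilde n=N$ in \eqref{dual}. Since $b/a\le B$,
$$
\frac2\mu\int_0^LP^2\,\rd x\le\int_D\frac{|f|^4}{a^2}\le E+(1+B^2)E_b\ ,
$$
which is \eqref{stab} by \eqref{I1} and \eqref{I3}. In particular $2A_1^2/L\le L+B^2(L+A_1+B/2)$. Hence $A_1$ is bounded, and we conclude with \eqref{I1}.
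\end{proof}

\section{Exact multiplicity for $\e\le1$: Proof of Theorem~\ref{A}}\label{Sec3}

We begin by showing that degenerate solutions are not steep.

\begin{lem}\label{L6}
If $L\ge1$ and $Q\ge0$ on $H$, then $B<5/6$.
\end{lem}

\begin{proof}
We set $\xi:=A_1/L>0$, $\xi_2:=A_2/L>0$, $\eta:=1-y$, and $k:=1-(1-\eta/B)_+^3$.

\emph{Step 1.} We claim that
\begin{equation}\label{F}
\xi_2\ge\frac65\,\xi^2\ ,\qquad E_b\ge\frac13\int_0^1k\beta^2\,\rd y\ ,\qquad k\beta(y)\le3\xi y+3\int_0^y(y-t)\beta(t)\,\rd t\ .
\end{equation}
By Lemma~\ref{L2}~(iv), $-a_0'(x)/x=b_y(x,0)/x$ is nonincreasing. As $a_0(L)=1$, so is $(a_0-1)/\varrho$, where $\varrho:=1-x^2/L^2$. Chebyshev's inequality for the measure $\varrho\,\rd x$ gives $\int_0^L(a_0-1)\varrho\,\rd x\ge4A_1/5$. The first claim now follows from the Cauchy-Schwarz inequality and $\int_0^L\varrho^2\,\rd x=8L/15$.

Next, for $0<d<\min\{\eta/B,1\}$ the point $(L-d,y)$ lies in $D$, and $b(L-d,y)\ge(1-d)\beta(y)$ by Lemma~\ref{L2}~(iv) and $L\ge1$. Squaring and integrating gives the second claim. Finally, we extend $\psi$ by $1$ above $\Gamma$ and obtain in the same way
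$$
\Phi(y):=\int_0^L(\psi-y)\,\rd x=\int_0^Lxb\,\rd x\ge\frac L3\,k\beta(y)\ .
$$
The extended function is superharmonic, so that $\Phi''\le\beta$ in the sense of distributions. Since $\Phi(0)=0$ and $\Phi'(0)=L\xi$, the third claim follows.

\emph{Step 2.} Let $t\in[0,1]$ and $0\le\kappa\le2+t(3-B^2)$, and assume that
$$
J:=B-t+(2B+t-3)\,\xi+(B+2t-1)\,\xi_2
$$
is nonnegative. We add $t$ times \eqref{stab} to \eqref{I4} and use $L\ge1$ and \eqref{F} to obtain
\begin{equation}\label{J}
J\le\int_0^1I\,\rd y\ ,\qquad I:=(3-t)\eta\beta-2\beta(B-\beta)-\frac\kappa3k\beta^2\ .
\end{equation}
Since $\kappa k\le6$, we have $I\le\beta\gamma$ with $\gamma:=(3-t)\eta-\kappa Bk/3$. As a function of $\eta$, $\gamma$ is convex and vanishes at $0$, so it can only change sign from negative to positive. Moreover $\beta\in[0,B]$ is nonincreasing in $\eta$. Therefore
\begin{equation}\label{Ch}
\int_0^\ell I\,\rd\eta\le B\left(\frac{(3-t)\ell^2}{2}-\frac\kappa3\int_0^\ell Bk\,\rd\eta\right)_+\ ,\qquad\ell\in(0,1]\ .
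\end{equation}
Observe that $Bk=3\int_0^\eta(1-\tau/B)_+^2\,\rd\tau$ is nondecreasing in $B$. In particular $\int_0^1Bk\,\rd\eta\ge3/4$ for $B\ge1$, and $\int_0^{1/2}Bk\,\rd\eta\ge0.2475$ for $B\ge5/6$.

\emph{Step 3.} If $B\ge3/2$, we take $t=0$ and $\kappa=2$. Then $J>B$, whereas \eqref{J} and \eqref{Ch} give $J\le B$. If $1\le B\le3/2$, we take $t=1$ and $\kappa=5-B^2$. Then $J>B-1$, whereas \eqref{J} and \eqref{Ch} give $J\le B(B^2-1)/4\le B-1$. Both cases are thus impossible.

If $5/6\le B\le1$, we take $t=0.7$ and $\kappa=3.4$. By \eqref{F},
$$
J\ge\frac2{15}-\frac{19}{30}\,\xi+1.48\,\xi^2>0\ ,
$$
and by \eqref{Ch} the integral of $I$ over $\{y>1/2\}$ is at most $0.2875-0.2805=0.007$. For $y\le1/2$ we have $k\ge1-y^3\ge7/8$. If $K$ denotes the supremum of $\beta(y)/y$ on $(0,1/2]$, then \eqref{F} gives $7K/8\le3\xi+K/8$, that is, $K\le4\xi$. Using \eqref{F} once more,
$$
\beta(y)\le\xi\,\frac{3y+2y^3}{1-y^3}\le\xi\,(3y+4y^3)\ ,\qquad y\in[0,1/2]\ .
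$$
Hence $\int_0^{1/2}\beta\,\rd y\le7\xi/16$ and $\int_0^{1/2}\beta^2\,\rd y\le0.543\,\xi^2$. On this interval
$$
I\le\Big(\frac{19}{30}-2.3\,y\Big)\beta+1.01\,\beta^2\ ,
$$
and the factor in parentheses is decreasing with mean $7/120$. As $\beta$ is nondecreasing, Chebyshev's inequality yields $\int_0^{1/2}I\,\rd y\le0.026\,\xi+0.55\,\xi^2$. Now \eqref{J} implies
$$
0.126<\frac2{15}-0.007\le0.66\,\xi-0.93\,\xi^2\le\frac{0.66^2}{4\cdot0.93}<0.118\ ,
$$
a contradiction.
\end{proof}

We next determine the direction in which $\cS_\e$ turns. Let $(\mu,h)$ be a degenerate solution, for any $\e>0$, and let $v$ be given by Proposition~\ref{P1}~(iii). Near this point we parametrize $\cS_\e$ analytically by $s\mapsto(\mu_s,h_s)$ with
$$
\dot\mu=0\ ,\qquad\dot h=-v\ .
$$
By Lemma~\ref{L1}, $\dot h$ and $\ddot h$ belong to $C^{2+\alpha}([-L,L])$, and they vanish at $\pm L$. The function $\ddot\psi$ is harmonic, vanishes on the bottom and the wall, and equals $-a\ddot h+2v\varphi_y-v^2a_y$ on $\Gamma$. All these functions are smooth away from $\zeta_1$, again by a bootstrap argument. The transformed potential being analytic in $s$ with values in $C^1$, the chain rule and \eqref{corner} show that $\varphi$ and $\ddot\psi$ are $O(r)$. The rescaled Schauder estimates then imply that
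\begin{equation}\label{corner2}
\dot f\ ,\ \ddot f\ ,\ \dot w\ ,\ \ddot w\ ,\ \text{and }\dot G\ \text{ are bounded in }D\ .
\end{equation}
Since $v\ge0$, we also have $\varphi>0$ in $D$. By \eqref{mn} and Hopf's lemma,
\begin{equation}\label{signs}
n_x=a_0\varphi_y>0\quad\text{on the bottom}\ ,\qquad n_y=-\varphi_x\ge0\quad\text{on the wall}\ .
\end{equation}
Instead of moving the points of the membrane vertically, we shall move them along the following vector field.

\begin{lem}\label{L7}
There is a holomorphic function $V$ in $D$, smooth on $\bar D\setminus\{\zeta_1\}$, such that
$$
\im V-P\re V=-v\quad\text{on }\Gamma\ ,\qquad\re V=0\quad\text{on }\partial D\setminus\Gamma\ ,
$$
and $|V|/r+|V'|\le C(1+|\log r|)$. The function $\nu:=-\im V$ is positive on the bottom and on the wall, except possibly at their endpoints.
\end{lem}

\begin{proof}
We work in $\Omega$. Let $F$ be a holomorphic function without zeros whose argument is the bounded harmonic function equal to $\Theta$ on the membrane and to $(\pi/2)\,\mathrm{sign}\,x$ on the rest of $\partial\Omega$. Write
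$$
F(\zeta)=\frac{i(\zeta_1-\zeta)(\zeta+\bar\zeta_1)}{\zeta}\,F_0(\zeta)\ .
$$
The first factor accounts for the three jumps of the boundary values of $\arg F$. Hence $\arg F_0$ has Lipschitz boundary values, and $\log F_0$ is H\"older continuous on $\bar\Omega$. In particular $v/|F|$ is bounded on the membrane. Let $\Xi$ be the holomorphic function with $\Xi(0)=0$ whose imaginary part is bounded, equals $-v\cos\Theta/|F|$ on the membrane, and vanishes on the rest of $\partial\Omega$. By symmetry, $F$ is real and $\Xi$ is imaginary on the axis.

Then $V:=F\Xi$ satisfies the boundary conditions, and it is regular at $0$ and $L$ by reflection. Rescaled Schauder estimates give $|F'/F|+|\Xi'|\le C/r$ near $\zeta_1$, whence the bound on $V$. Finally, $\im\Xi<0$ in $\Omega$. By Hopf's lemma the real function $\Xi$ decreases along the bottom and then up the wall, where $F=i|F|$. Thus $\nu=-|F|\,\Xi>0$.
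\end{proof}

We now introduce the holomorphic functions
$$
U:=\dot w+fV\ ,\qquad W:=\ddot w+2\dot fV+f'V^2\ ,\qquad\omega:=U'/f\ ,
$$
and the function $p:=-v'+h''\re V$ on $\Gamma$. We use $P\in[0,B]$ as a coordinate on $\Gamma$ and indicate derivatives with respect to it by a subscript. Recall that $\rd N=\rd P/\mu$ on $\Gamma$.

\begin{lem}\label{L8}
The functions $U$ and $\omega$ are real on $\Gamma$, and
\begin{equation}\label{main}
-\frac{\ddot\mu}{\mu}\int_\Gamma v\,\rd N=\frac{\mathcal T}{\mu}+\mathcal R\ ,
\end{equation}
where, with $c:=2\int_0^1n(L,y)\beta'(y)\,\rd y\ge0$,
\begin{align*}
\mathcal T&:=\int_0^B\left(v\,p_P^2-\frac{v-2Pv_P}{T}\,p^2\right)\rd P\ ,\\
\mathcal R&:=2\int_{\rm wall}n\,\nu_y^2\,\rd y+\int_{\rm bottom}\big(4\nu\varphi_y^2+c\,\nu_x^2\big)\,\rd x-2\int_\Gamma v\,\omega^2\,\rd N\ .
\end{align*}
\end{lem}

\begin{proof}
For $\sigma$ in a compact subset of $[0,L)$ and small $s$, we parametrize the graph of $h_s$ by
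$$
\zeta(\sigma,s):=x+ih_s(x)\ ,\qquad x=\sigma+s\re V(\sigma+ih(\sigma))\ .
$$
We evaluate the slope $P$ and the complex potential $w$ of $h_s$ at this point and denote by $\delta$ and $\delta^2$ the first and second derivatives in $s$ at $s=0$, for fixed $\sigma$. Then
$$
\delta\zeta=V\ ,\quad\delta^2\zeta\in i\R\ ,\quad\delta P=p\ ,\quad\delta w=U\ ,\quad\delta^2w=W+f\,\delta^2\zeta\ .
$$
Since $\im w=1$, the functions $U$, $\delta^2w$, and $\omega=\rd U/\rd w$ are real. By \eqref{top}, the membrane equation takes the product form
$$
(1-iP)\,\partial_\sigma P\,\partial_\sigma\zeta=\mu_s\,(\partial_\sigma w)^2\ .
$$
Differentiating its logarithm twice, we get
\begin{equation}\label{log}
\frac{\rd\,\delta^2P}{\rd P}+\frac{\delta^2P}{P+i}+\frac{\rd\,\delta^2\zeta}{\rd\zeta}-2\,\frac{\rd\,\delta^2w}{\rd w}-\frac{\ddot\mu}\mu=p_P^2+\frac{p^2}{(P+i)^2}+(V')^2-2\omega^2\ .
\end{equation}
On the other hand, differentiating \eqref{G} for fixed $x$ gives
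\begin{equation}\label{Gdot}
\dot G=ivf^2-(1-iP)\frac{v'}\mu\ ,\qquad\text{hence}\qquad\dot G\,\rd\zeta=\big((P+i)v-Tv_P\big)\,\rd N\quad\text{on }\Gamma\ .
\end{equation}
For $j=0,1,2$, the imaginary part of $(P+i)^{-j}\dot G\,\rd\zeta$ is therefore $v\,\rd N$, $v_P\,\rd N$, and $-(v-2Pv_P)\,\rd N/T$, respectively. We multiply \eqref{log} by $\dot G\,\rd\zeta$ and take imaginary parts. Since $v\,\rd N=\varphi\,\rd w$ and $\rd\dot G=2f\,\rd\dot w$, the first four terms give
$$
\rd\left[\frac{v\,\delta^2P}{\mu}+\im\big(\dot G\,\delta^2\zeta\big)-2\varphi\,\delta^2w\right]+2\im\big(W\dot f\,\rd\zeta\big)\ .
$$
The bracket vanishes at $\sigma=0$ by symmetry. It tends to zero as $\sigma\to L$, because $v$, $\varphi$, and $\delta^2\zeta$ tend to zero while $\delta^2P$, $\dot G$, and $\delta^2w$ remain bounded by \eqref{corner}, \eqref{corner2}, and Lemma~\ref{L7}. Integration over $\Gamma$ thus leads to
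$$
-\frac{\ddot\mu}{\mu}\int_\Gamma v\,\rd N=\frac{\mathcal T}\mu-2\int_\Gamma v\,\omega^2\,\rd N+\im\int_\Gamma\big(\dot G\,(V')^2-2W\dot f\big)\,\rd\zeta\ .
$$

The last integrand is holomorphic and $O(\log^2r)$ near $\zeta_1$. We may therefore replace $\Gamma$ by the path going down the axis, along the bottom, and up the wall. On the axis $\dot G$, $W$, and $\rd\zeta$ are imaginary while $V'$ and $\dot f$ are real, so that there is no contribution. On the wall $V$ and $\dot f$ are imaginary while $\ddot w$ and $f'$ are real. Hence $W\dot f\,\rd\zeta$ is real there, and since $V'=-\nu_y$ and $\re\dot G=2n$, the contribution is $2\int n\nu_y^2\,\rd y$. On the bottom
$$
V'=-i\nu_x\ ,\qquad\dot f=\varphi_y\ ,\qquad\im W=-2\nu\varphi_y\ ,
$$
and $\im\dot G$ is constant. To find this constant, note that $\dot G(\zeta_1)=2(1-iB)n(\zeta_1)$ by \eqref{Gdot} and that $\rd\dot G=2(1-i\beta)\,\rd n$ on the wall. An integration by parts then shows that $\im\dot G=-c$ on the bottom, and \eqref{main} follows. That $c\ge0$ is due to Lemma~\ref{L2}~(i) and Proposition~\ref{P1}~(iii).
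\end{proof}

The point of the choice of $V$ is that the nonlocal part $\mathcal R$ always has the right sign.

\begin{lem}\label{L9}
There holds $\mathcal R>0$.
\end{lem}

\begin{proof}
The harmonic function $\chi:=-\im U$ is continuous on $\bar D$, vanishes on $\Gamma$, and satisfies
$$
\chi_x=0\ \text{ on the axis}\ ,\quad\chi=\nu\ \text{ on the wall}\ ,\quad\chi=a_0\nu\ \text{ and }\ -\chi_y=\varphi_y\ \text{ on the bottom}\ .
$$
The quotient $\chi/(1-\psi)$ equals $\omega$ on $\Gamma$ and is $O(|\log r|)$ near $\zeta_1$, since $1-\psi\ge h(x)-y$. The function $\chi^2/(1-\psi)$ is subharmonic, its Laplacian being $2(1-\psi)|\nabla(\chi/(1-\psi))|^2$. It vanishes on $\Gamma$, where its outer normal derivative is $-\omega^2|f|$. Green's formula with $\varphi\ge0$ and \eqref{signs} thus give
$$
\int_\Gamma v\,\omega^2\,\rd N\le\int_{\rm wall}n_y\,\frac{\nu^2}{1-y}\,\rd y+\int_{\rm bottom}\varphi_y\,\chi^2\,\rd x\ .
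$$
On the wall $\nu^2\le(1-y)\int_y^1\nu_y^2$. Hence the first integral on the right is at most $\int_{\rm wall}(n-n(L,0))\,\nu_y^2\,\rd y$, and the maximum $M>0$ of $\nu$ on the wall satisfies $M^2\le\int_{\rm wall}\nu_y^2\,\rd y$. Moreover $n(L,0)=\int_{\rm bottom}a_0\varphi_y\,\rd x>\int_{\rm bottom}\varphi_y\,\rd x$. Consequently,
$$
\mathcal R>\int_{\rm bottom}\varphi_y\left(\frac{4\chi\varphi_y}{a_0}-2(\chi^2-M^2)\right)\rd x\ .
$$
Let $\tau:=(\chi-M)/(1-\psi)$. On the bottom $\chi\ge0$, and thus $\chi^2-M^2\le2\chi\tau_+$. Using also $(\varphi_y-a_0\tau_+)^2\ge0$, we obtain
$$
\mathcal R>4\int_{\rm bottom}\frac\chi{a_0}\,\varphi_y\,(\varphi_y-a_0\tau_+)\,\rd x\ge4\int_{\rm bottom}\chi\tau_+(\varphi_y-a_0\tau_+)\,\rd x\ .
$$
Finally, $\mathrm{div}((1-\psi)^2\nabla\tau)=0$ in $D$, with outer flux $\varphi_y-a_0\tau$ on the bottom and zero on the axis, and $\tau_+$ vanishes on the wall and near $\bar\Gamma$. Testing this equation with $\tau_+(\tau_++M)$ shows that the last integral equals
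$$
\int_{\{\tau>0\}}(1-\psi)^2(2\tau+M)|\nabla\tau|^2\ge0\ ,
$$
and the proof is complete.
\end{proof}

The remaining term is handled by a one-dimensional Hardy inequality.

\begin{prop}\label{P2}
Let $\e>0$. At a degenerate solution with $B\le5/6$ there holds $\ddot\mu<0$.
\end{prop}

\begin{proof}
By Lemmas~\ref{L8} and~\ref{L9} it suffices to check that $\mathcal T\ge0$. The function
$$
Y(P):=\frac1P-\frac{4P}{12+5P^2}
$$
satisfies, for $0<P\le5/6$,
$$
-Y_P-Y^2-\frac1T=\frac{28P^2-21P^4}{(12+5P^2)^2\,T}\ge0\ ,\qquad Y-\frac{2P}T=\frac{12-11P^2-9P^4}{P(12+5P^2)\,T}\ge0\ ,
$$
the last numerator being $1/48$ at $P=5/6$. The first inequality and $(p_P-Yp)^2\ge0$ imply $p_P^2-p^2/T\ge(Yp^2)_P$. Since $p$ is bounded, $p=O(P)$ near $P=0$, and $v$ vanishes at $P=B$, an integration by parts gives
$$
\mathcal T\ge\int_0^B(-v_P)\left(Y-\frac{2P}T\right)p^2\,\rd P\ .
$$
The right-hand side is nonnegative by Proposition~\ref{P1}~(iii).
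\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\e\in(0,1]$. The set $\cS_\e$ is not empty, and we consider one of its components $\mathcal C$. By Proposition~\ref{P1}~(iii), Corollary~\ref{C1}, Lemma~\ref{L6}, and Proposition~\ref{P2}, every critical point of $\lambda$ on $\mathcal C$ is a nondegenerate maximum. Thus $\mathcal C$ is not a closed loop and carries at most one critical point. By Lemma~\ref{L4}, the sets $\cS_\e\cap\{\lambda\ge\lambda_0\}$ are compact for $\lambda_0>0$, so that $\lambda\to0$ at both ends of $\mathcal C$. Hence there is exactly one critical point, say with $\lambda=\lambda_*$, and it divides $\mathcal C$ into two analytic graphs over $(0,\lambda_*)$ consisting of nondegenerate solutions. The Morse index is constant on each of them.

To compute it we argue in the spirit of \cite{CR}. Let $Q_s$ be the form associated with $(\mu_s,h_s)$ near the critical point, and let $v_s:=-\partial_sh_s$ and $g_s:=h_s''/\mu_s$. Differentiating the equation gives
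$$
Q_s(v_s,\tilde v)=\partial_s\mu_s\int_0^Lg_s\tilde v\,\rd x\ ,\qquad\tilde v\in H\ .
$$
For small $|s|$ we have $H=\R v_s\oplus H_0$ and $\int_0^Lg_sv_s\,\rd x\ge c_0>0$, and $Q_s$ is uniformly coercive on $H_0$. If $s>0$, then $\partial_s\mu_s<0$, so that $Q_s(v_s)<0$ and the index is one by Proposition~\ref{P1}~(i). If $s<0$, then $\partial_s\mu_s$ is positive and small, and
$$
Q_s(v_s+\tilde v)\ge c_0\,\partial_s\mu_s-C\,(\partial_s\mu_s)^2>0\ ,\qquad\tilde v\in H_0\ .
$$
Thus one of the two graphs consists of stable solutions $u_\lambda$, and the other one of solutions $\hat u_\lambda$ of index one.

By Lemma~\ref{L5} and Lemma~\ref{L4}~(ii), $u_\lambda\to0$ in $X$ as $\lambda\to0$. Every component therefore contains the unique small solutions given by the implicit function theorem, and we conclude that $\cS_\e=\mathcal C$. By the same uniqueness, $\hat u_\lambda$ stays away from $0$ in $X$ as $\lambda\to0$. Lemma~\ref{L4} then shows first that $\hat u_\lambda(0)\to-1$ and next that $\hat u_\lambda(x)\to|x|-1$ uniformly.
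\end{proof}

\section{Arbitrary aspect ratios: Proof of Theorem~\ref{B}}\label{Sec4}

It remains to show that the topology of $\cS_\e$ cannot change as $\e$ increases from $1$ to a given $\bar\e>1$. We use Ehresmann's fibration theorem in the following form: a smooth proper map from a manifold with boundary to an interval is a trivial fibration if it is a submersion and so is its restriction to the boundary.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mathcal I:=(1/2,\bar\e+1)$ and
$$
\mathcal M:=\{(\e,\lambda,u)\,:\,\e\in\mathcal I\,,\ (\lambda,u)\in\cS_\e\}\ .
$$
By Lemma~\ref{L1} and Corollary~\ref{C1}, $\mathcal M$ is a two-dimensional analytic manifold on which $\e$ is a submersion. By Lemma~\ref{L4}, the map $(\e,\lambda):\mathcal M\to\mathcal I\times(0,\infty)$ is proper.

A sequence of degenerate points of $\mathcal M$ with $\lambda\to0$ would converge to $u=0$ in $X$, by Proposition~\ref{P1}~(iii), Lemma~\ref{L5}, and Lemma~\ref{L4}~(ii). This is impossible, since the linearization at $(\lambda,u)=(0,0)$ is invertible. Hence there is $\lambda_0>0$ such that all degenerate points of $\mathcal M$ satisfy $\lambda>2\lambda_0$.

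Over $\mathcal I\times(0,2\lambda_0)$, the map $(\e,\lambda)$ is then a proper local diffeomorphism and thus a trivial covering. It has two sheets by Theorem~\ref{A} with $\e=1$. For each $\e\in\mathcal I$, one sheet contains the small solutions. On the other one $u(x)\to|x|-1$ as $\lambda\to0$, by the argument at the end of Section~\ref{Sec3}.

Next, Ehresmann's theorem applies to $\e:\mathcal M\cap\{\lambda\ge\lambda_0\}\to\mathcal I$, which is proper because $\lambda$ is bounded by Lemma~\ref{L3}. The fiber over $\e=1$ is a compact arc by Theorem~\ref{A}, and hence so is the fiber over $\bar\e$. Attaching the two sheets to its endpoints, we see that $\cS_{\bar\e}$ is diffeomorphic to $\R$ and has the stated ends. The degenerate points lie on the compact arc and are the critical points of the nonconstant analytic function $\lambda$, so there are only finitely many. The bound on the Morse index is Proposition~\ref{P1}~(i).
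\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
G.~Birkhoff and E.~H. Zarantonello.
\newblock {\em Jets, Wakes, and Cavities}.
\newblock Academic Press, New York, 1957.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz.
\newblock Bifurcation, perturbation of simple eigenvalues and linearized stability.
\newblock {\em Arch. Rational Mech. Anal.}, 52:161--180, 1973.

\bibitem{ELW14}
J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker.
\newblock A parabolic free boundary problem modeling electrostatic MEMS.
\newblock {\em Arch. Ration. Mech. Anal.}, 211:389--417, 2014.

\bibitem{FS}
G.~Flores and N.~F. Smyth.
\newblock A numerical study of the pull-in instability in some free boundary models for MEMS.
\newblock arXiv:1409.1291, 2014.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic Partial Differential Equations of Second Order}.
\newblock Springer, Berlin, 2001.

\bibitem{Gr}
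P.~Grisvard.
\newblock {\em Elliptic Problems in Nonsmooth Domains}.
\newblock Pitman, Boston, 1985.

\bibitem{KLO}
P.~Korman, Y.~Li, and T.~Ouyang.
\newblock Exact multiplicity results for boundary value problems with nonlinearities generalising cubic.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 126:599--616, 1996.

\bibitem{LW13}
Ph.~Lauren\c{c}ot and Ch.~Walker.
\newblock A stationary free boundary problem modeling electrostatic MEMS.
\newblock {\em Arch. Ration. Mech. Anal.}, 207:139--158, 2013.

\bibitem{LW16}
Ph.~Lauren\c{c}ot and Ch.~Walker.
\newblock A variational approach to a stationary free boundary problem modeling MEMS.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 22:417--438, 2016.

\bibitem{LW17}
Ph.~Lauren\c{c}ot and Ch.~Walker.
\newblock Some singular equations modeling MEMS.
\newblock {\em Bull. Amer. Math. Soc.}, 54:437--479, 2017.

\bibitem{PB}
J.~A. Pelesko and D.~H. Bernstein.
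\newblock {\em Modeling MEMS and NEMS}.
\newblock Chapman \& Hall/CRC, Boca Raton, 2003.

\end{thebibliography}

\end{document}
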